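\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{convention}[thm]{Convention}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\ph}[1]{\langle #1\rangle}

\begin{document}

\title{Universal Proof Theory: Analytic Cut, Fixed Points and Uniform Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Akbar Tabatabai and Jalali proved that a terminating semi-analytic calculus yields the Uniform Interpolation Property (UIP), and asked how to admit analytic cut and generic modal rules. We admit both, and we drop termination. For a calculus whose proof search has finitely many states, UIP follows once the fixed points that belong to its loops are definable. When the loops have master modalities, this condition is also necessary. There are three main applications. Bi-intuitionistic logic and its stable tense extension have UIP. A simple criterion decides UIP for a large family of multimodal logics with converse, inclusion, transitivity, L\"ob and Grzegorczyk conditions. Finally, $\mathsf{FL_{ec}}$ and linear logic lack UIP, whereas the contraction-free versions of $\mathsf{S4}$ have it.

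\medskip
\noindent\textbf{keywords:} Uniform interpolation, Analytic cut, Fixed points, Bi-intuitionistic logic, Tense logics, Substructural logics
\end{abstract}

\tableofcontents

\section{Introduction}

Universal proof theory asks what the shape of a calculus reveals about its logic. Its model result starts with Pitts \cite{Pitts}, who extracted uniform interpolants for intuitionistic logic from a terminating sequent calculus. Iemhoff \cite{Iem1,Iem2} saw that the argument depends only on the form of the rules. Akbar Tabatabai and Jalali \cite{Craig,AJ} introduced the much wider class of \emph{semi-analytic} rules and showed that every extension of $\mathsf{FL_e}$ with a terminating semi-analytic calculus has the Uniform Interpolation Property (UIP).

\subsection*{Beyond Termination}

That theorem allows no cut, and its only context-changing modal rules are $(K)$ and $(D)$. The paper \cite{AJ} ends with two problems: to admit analytic cut, and to find a generic form of modal rule for which the argument works. The first matters because the standard calculi for $\mathsf{S5}$, for tense logics and for bi-intuitionistic logic need analytic cut \cite{Takano,KO}. The second cannot be solved by a liberal rule format alone. The cut-free calculi for $\mathsf{S4}$ and $\mathsf{Grz}$ are almost the same, yet $\mathsf{Grz}$ has UIP \cite{Visser} and $\mathsf{S4}$ does not \cite{GZ}. A general theorem must say what separates them.

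\subsection*{Loops and Fixed Points}

Two known ideas point to the answer. First, a proof search with loops produces equations for the interpolant, which can be solved if the logic has enough fixed points. This was used for the $\mu$-calculus by Afshari, Leigh and Men\'endez Turata \cite{ALM}, and for particular provability logics by Sierra Miranda and Studer \cite{SS1,SS2}. Second, uniform interpolants can define fixed points \cite{DH,DAg,GGS}, so a missing fixed point can refute UIP. Kowalski and Metcalfe \cite{KM} made this into a general criterion for uniform deductive interpolation, and Li \cite{Li} recently used the idea for intuitionistic epistemic logic.

For logics with converse, Craig and Lyndon interpolation are well developed \cite{KO,KV,Lyon}. UIP has been studied one logic at a time: see Kurahashi \cite{Kur} for the Brouwerian logics, and Sano \cite{Sano}, who proves it for basic tense logic and refutes it for tense $\mathsf{S4}$.

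\subsection*{Our Contribution}

We turn the two ideas into one theorem about arbitrary calculi of a general form. We introduce \emph{regular} calculi. They may be single- or multi-conclusion, may use analytic cut and generic modal rules, and may loop. Theorem~\ref{main} says that UIP holds if the fixed points belonging to the loops are definable, and that this is an equivalence when the loops have master modalities. A terminating semi-analytic calculus has no loops, so the theorem of \cite{AJ} is a special case. The device that makes analytic cut harmless is to follow only those formulas of a sequent that contain the atom being eliminated.

As far as we know, the following applications are new.
\begin{itemize}
\item Bi-intuitionistic logic has UIP, and so does bi-intuitionistic stable tense logic (Theorem~\ref{biint}). For the former, Craig interpolation was known to hold \cite{KO} and uniform \emph{deductive} interpolation to fail \cite{KM}.
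\item UIP is classified for the multimodal logics given by inclusion, converse, seriality, reflexivity, transitivity, L\"ob and Grzegorczyk conditions, under mild assumptions on how these are combined (Theorem~\ref{class}).
\item $\mathsf{FL_{ec}}$, $\mathsf{CFL_{ec}}$ and intuitionistic and classical linear logic lack UIP, whereas an $\mathsf{S4}$ modality without contraction preserves it (Theorems~\ref{contr} and~\ref{linS4}). This complements the results of \cite{ADO} on contraction-free logics.
\end{itemize}

\section{Preliminaries}

Formulas are built from atoms and the constants $0,1,\bot,\top$ by $\wedge,\vee,*,\to$ and by modalities $\Box_a$, where $a$ ranges over a finite set $\Mod$. The language may have further connectives, about which nothing is assumed. We write $\neg A$ for $A\to0$, $A+B$ for $\neg(\neg A*\neg B)$, and $\V(A)$ for the set of atoms of $A$. For $\mathsf{FL_e}$, its involutive version $\mathsf{CFL_e}$, and their extensions by weakening ($\mathsf w$) and contraction ($\mathsf c$), see \cite{GJKO,AJ}.

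\begin{dfn}
A \emph{logic} is a set $L\supseteq\mathsf{FL_e}$ of formulas that contains $\Box_a(p\to q)\to(\Box_ap\to\Box_aq)$ for all $a\in\Mod$ and is closed under substitution, modus ponens, adjunction and necessitation. It has \emph{UIP} if for every formula $\varphi$ and atom $p$ there are formulas $\exists p\varphi$ and $\forall p\varphi$ with atoms in $\V(\varphi)\setminus\{p\}$ such that $\varphi\to\exists p\varphi$ and $\forall p\varphi\to\varphi$ are in $L$ and, for all $p$-free $\psi$,
\[
\varphi\to\psi\in L\ \text{ implies }\ \exists p\varphi\to\psi\in L,\qquad
\psi\to\varphi\in L\ \text{ implies }\ \psi\to\forall p\varphi\in L .
\]
\end{dfn}

A sequent $S=(\Gamma\Ra\Delta)$ is a pair of finite multisets of formulas, and $S\cdot T$ is the componentwise union. Let $I(S)$ be the implication from the fusion of $\Gamma$ to the sum of $\Delta$; the empty fusion is $1$ and the empty sum is $0$. We call $S$ \emph{valid} if $I(S)\in L$.

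We treat two settings at once. In the \emph{single-conclusion} setting succedents have at most one formula. In the \emph{multi-conclusion} setting they are arbitrary and $L\supseteq\mathsf{CFL_e}$. Cut and the rules of $\mathsf{FL_e}$, respectively $\mathsf{CFL_e}$, preserve validity, and we use them freely.

In the single-conclusion setting, a sequent is \emph{left} if its succedent is empty and \emph{right} otherwise. In the multi-conclusion setting every sequent counts as left. For a left sequent $S=(\Gamma\Ra\Delta)$, let $J(S)$ be the fusion of $\Gamma,\neg\Delta$. Residuation gives:
\begin{itemize}
\item[(F1)] if $C$ is left, then $S\cdot C$ is valid iff $(\Ra I(S))\cdot C$ is valid;
\item[(F2)] if $S$ is left, then $S\cdot C$ is valid iff $(J(S)\Ra)\cdot C$ is valid.
\end{itemize}
In particular $S\cdot(I(S)\Ra)$ is valid, and so is $S\cdot(\Ra J(S))$ for left $S$.

\section{Regular Calculi and Fixed Points}

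Fix a logic $L$. The formulas in our rules are concrete, so a rule scheme is a family of rules.

\subsection{Local and Modal Rules}

\begin{dfn}
A \emph{local rule} consists of sequents $M$ and $P_{ir}$, for $1\le i\le n$ and $1\le r\le k_i$, where $n,k_i\geq0$. All formulas of the \emph{main sequent} $M$ have the same atoms, and $\V(P_{ir})\subseteq\V(M)$. The instances of the rule are
\[
\frac{\{\,U_i\cdot P_{ir}\mid 1\le i\le n,\ 1\le r\le k_i\,\}}{U_1\cdots U_n\cdot M}
\]
with arbitrary \emph{contexts} $U_i$. In the single-conclusion setting, some contexts may be required to have empty succedents, and only instances made of single-conclusion sequents count. All instances must preserve validity.
\end{dfn}

\begin{exam}
The semi-analytic rules of \cite{AJ} are the local rules in which $M$ has one formula. Its focused axioms are local rules with $n=0$, or with $n=1$ and $k_1=0$. Analytic cut is local too. If $M$ consists of a formula $B$ and $A$ is a subformula of $B$, it derives $U\cdot M$ from $U\cdot M\cdot(\Ra A)$ and $U\cdot M\cdot(A\Ra)$. The version with two contexts is similar.
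\end{exam}

Our modal rules are modelled on the context relations of Lahav and Avron \cite{LA}.

\begin{dfn}
Let $a\in\Mod$. An \emph{$a$-transport} is a pair $(N,Q)$ of left sequents such that $N$ has one formula, $\V(Q)\subseteq\V(N)$, and
\[
\mathrm{(T)}\qquad J(N)\to\Box_aJ(Q)\in L .
\]
An \emph{$a$-head} is a pair $(M,P)$ of sequents such that $M$ has at most one formula, $\V(P)\subseteq\V(M)$, and
\[
\mathrm{(H)}\qquad \Box_aI(P)\to I(M)\in L .
\]
We call $N$ and $M$ main sequents, and $Q$ and $P$ \emph{outputs}. From $a$-transports $(N_j,Q_j)$ and an $a$-head $(M,P)$ we form the \emph{$a$-instance}
\[
\frac{Q_1\cdots Q_m\cdot P}{N_1\cdots N_m\cdot M}.
\]
\end{dfn}

\begin{exam}
Rule $(K)$ has the transports $(\Box A\Ra,\ A\Ra)$ and the heads $(\Ra\Box A,\ \Ra A)$. Transitivity adds $(\Box A\Ra,\ \Box A\Ra)$ and symmetry adds $(\Ra A,\ \Ra\Box A)$. L\"ob's rule has the heads $(\Ra\Box A,\ \Box A\Ra A)$, and $(D)$ has the heads $(\Box A\Ra,\ A\Ra)$.
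\end{exam}

\begin{rem}
Conditions (T) and (H) are automatic for any family of pairs that includes those of $(K)$ and whose instances all preserve validity. For (T), combine $(N,Q)$ with the head for $A=J(Q)$. For (H), combine $(M,P)$ with the transport for $A=I(P)$.
\end{rem}

\begin{lem}\label{transport}
Let $N=N_1\cdots N_m$ and $Q=Q_1\cdots Q_m$ for $a$-transports $(N_j,Q_j)$. If $Q\cdot(\Gamma\Ra A)$ is valid, so is $N\cdot(\Box_a\Gamma\Ra\Box_aA)$. Hence $a$-instances preserve validity.
\end{lem}
\begin{proof}
By (F2), $J(Q_1),\dots,J(Q_m),\Gamma\Ra A$ is valid. Prefix every formula with $\Box_a$, and use (T) and (F2). For the last claim take $A=I(P)$ and use (H).
\end{proof}

\begin{dfn}
A \emph{calculus for $L$} is a collection of local rules, transports and heads, with only finitely many for each main sequent, together with a set of permitted instances, called \emph{inferences}. Every valid sequent must have a derivation made of inferences.
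\end{dfn}

Thus side conditions of any kind are allowed, as long as the calculus stays complete.

\begin{convention}\label{conv}
If $L$ has weakening and contraction, we may identify sequents that differ only in multiplicities; we then say that the calculus \emph{works with sets}. An inference always comes with its decomposition into contexts or transports. Derivations may also use new connectives that abbreviate formulas with the same atoms. Completeness is required only for sequents without them.
\end{convention}

\subsection{States and Loops}

Fix an atom $p$. Write a sequent as $U=U^p\cdot U^0$, where $U^p$ collects the formulas that contain $p$. The main sequent $M$ of a local rule or head is either $p$-free, or nonempty with $M=M^p$. A local inference is \emph{idle} if $M$ is $p$-free and at most one context contains $p$.

\begin{dfn}
A \emph{state} is a nonempty sequent $S$ with $S=S^p$. Whenever a non-idle inference has conclusion $U$ and a premise $V$, and $U^p,V^p$ are nonempty, we draw an edge from $U^p$ to $V^p$. It is labelled $a$ if the inference is an $a$-instance. A calculus is \emph{regular} if, for every $p$, only finitely many states are reachable from each state. A \emph{loop} is a strongly connected component with at least one edge. Its \emph{alphabet} is the set of labels on its edges.
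\end{dfn}

Call a calculus \emph{analytic} if it works with sets and there are finite sets $\cl(A)\ni A$ with two properties. First, $B\in\cl(A)$ implies $\cl(B)\subseteq\cl(A)$ and $\V(B)\subseteq\V(A)$. Second, in every inference each formula of a premise lies in $\cl(A)$ for some formula $A$ of the conclusion.

\begin{lem}\label{examples}
Analytic calculi are regular. The terminating semi-analytic calculi of \cite{AJ} are regular and have no loops.
\end{lem}
\begin{proof}
If $B\in\cl(A)$ contains $p$, so does $A$. So in an analytic calculus the states reachable from $S$ use only formulas from the closures of the formulas of $S$.

Termination in \cite{AJ} provides a well-founded order in which the following lie strictly below a sequent $S$: the premises of any instance with conclusion $S$; the proper subsequents of $S$; and a nonempty $\Gamma\Ra\Delta$, if $S=(\Box\Gamma\Ra\Box\Delta)$. Every edge from $S$ descends in this order. If it comes from a local inference with $p$-free $M$, its target is a proper subsequent of $S$. If $M$ contains $p$, its target is a subsequent of $U_i^p\cdot P_{ir}$, which is a premise of an instance with conclusion $S$. Edges from $(K)$ and $(D)$ fall under the third clause. Each state has finitely many successors, so K\"onig's lemma gives regularity. (In a calculus without $(K)$, we count $\Box$ among the further connectives.)
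\end{proof}

\subsection{Fixed Points and Masters}

\begin{dfn}
Let $Z\subseteq\Mod$. A \emph{$Z$-system} consists of finitely many atoms, called \emph{unknowns} and each declared \emph{left} or \emph{right}, and finitely many \emph{constraints}. A constraint on a left unknown $x$ has the form $x\to F$, and one on a right unknown has the form $F\to x$. Here $F$ is built from unknowns and from formulas without unknowns, the \emph{parameters}, by $\wedge,\vee,*,\to$ and $\Box_a$ for $a\in Z$. Unknowns of the same kind as $x$ occur in $F$ only positively, and those of the other kind only negatively.

A \emph{solution} assigns formulas to the unknowns so that all constraints become theorems. A solution $\delta$ is \emph{best} if all its atoms occur in the parameters and, for every solution $\chi$, the logic contains $\chi_x\to\delta_x$ for left $x$ and $\delta_x\to\chi_x$ for right $x$. We say that $L$ \emph{has $Z$-fixed points} if every $Z$-system has a best solution.
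\end{dfn}

So left unknowns stand for greatest fixed points and right unknowns for least ones.

\begin{dfn}
A \emph{master} for $Z$ is a formula $m(q)$ in one atom such that $A\in L$ implies $m(A)\in L$, and $m(q)$ provably implies each of $q$, $1$, $m(q)*m(q)$ and $\Box_am(q)$ for $a\in Z$.
\end{dfn}

For example, $q\wedge\Box q$ is a master for $\{\Box\}$ in extensions of $\mathsf{K4}$ and of its intuitionistic version. The empty set has the master $q\wedge1$ in $\mathsf{FL_{ec}}$, and the master $!q$ in linear logic.

\section{Main Theorem and Its Applications}

\begin{thm}[Main Theorem]\label{main}
Let $L$ be a logic.
\begin{itemize}
\item[$(i)$] If $L$ has a regular calculus, and has $Z$-fixed points for the alphabet $Z$ of each loop, then $L$ has UIP.
\item[$(ii)$] If $L$ has UIP and $Z$ has a master $m$, then $L$ has $Z$-fixed points. Moreover, if $\Theta$ is the conjunction of the constraints of a $Z$-system, its best solution $\delta$ satisfies
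\[
m(\Theta)\to(x\to\delta_x)\in L\ \ (x\text{ left}),\qquad m(\Theta)\to(\delta_x\to x)\in L\ \ (x\text{ right}).\tag{1}
\]
\end{itemize}
Consequently, if $L$ has a regular calculus in which the alphabet of every loop has a master, then $L$ has UIP if and only if it has $Z$-fixed points for every $Z$ that has a master.
\end{thm}

The proof is in Section~\ref{proofmain}. By Lemma~\ref{examples}, part $(i)$ contains the main theorem of \cite{AJ}. It also gives the following.

\begin{cor}
Let $L$ have an analytic calculus, possibly with analytic cut. If $\Mod$ has a master, then $L$ has UIP iff it has $\Mod$-fixed points. If $L$ is classical and no labelled edge lies in a loop, then $L$ has UIP.
\end{cor}
\begin{proof}
A master for $\Mod$ is a master for each of its subsets. In a classical logic, $\emptyset$-systems are solved by eliminating one unknown at a time: the best solution of $x\to F(x)$ is $F(\top)$, and that of $F(x)\to x$ is $F(\bot)$.
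\end{proof}

\subsection{Multimodal and Tense Logics}

A relation $R$ is \emph{Noetherian} if there is no infinite sequence $w_0Rw_1R\dots$ with $w_i\ne w_{i+1}$ for all $i$. A transitive Noetherian relation is \emph{L\"ob} if it is irreflexive and \emph{Grz} if it is reflexive. A \emph{signature} $\Sigma$ is a finite set of conditions on Kripke frames $(W,(R_a)_{a\in\Mod})$, each of one of the forms
\[
R_a\subseteq R_b,\qquad R_a^{-1}\subseteq R_b,\qquad R_a\text{ is serial, reflexive, transitive, L\"ob or Grz}.
\]
Symmetry and converse pairs are expressed by the second form. Let $L(\Sigma)$ be the classical modal logic of the frames that satisfy $\Sigma$.

The \emph{letters} are the symbols $a$ and $\bar a$ for $a\in\Mod$, with $\bar{\bar a}=a$ and $R_{\bar a}=R_a^{-1}$. Let $\preceq$ be the least preorder on letters that contains the declared inclusions and in which $x\preceq y$ implies $\bar x\preceq\bar y$. Write $\approx$ for its equivalence relation. We call a letter $x$
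\begin{itemize}
\item \emph{transitive} if $x\approx b$ or $\bar x\approx b$ for some $b$ declared transitive, L\"ob or Grz;
\item \emph{reflexive} if $b\preceq x$ or $b\preceq\bar x$ for some $b$ declared reflexive or Grz;
\item \emph{irreflexive} if $x\preceq b$ or $\bar x\preceq b$ for some $b$ declared L\"ob;
\item \emph{Noetherian} if $x\preceq b$ for some $b$ declared L\"ob or Grz;
\item \emph{symmetric} if $\bar x\preceq x$.
\end{itemize}
In a $\Sigma$-frame, $R_x$ has the corresponding property. A transitive Noetherian letter has \emph{L\"ob type} if it is irreflexive, and \emph{Grz type} if it is reflexive. The signature is \emph{proper} if:
\begin{itemize}
\item[(P1)] no letter is both reflexive and irreflexive, and no letter lies together with its converse below one modality declared L\"ob or Grz;
\item[(P2)] if $a$ is declared serial, then neither $a$ nor $\bar a$ is Noetherian;
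\item[(P3)] if a transitive letter $e$ lies below $b\in\Mod$, then $e\preceq e'\preceq b$ for some transitive $e'\in\Mod$.
\end{itemize}
Condition (P1) only excludes collapsing relations. Condition (P3) holds if there are no converse conditions, or if every modality has a converse, or if every modality above a transitive letter is transitive. Put $\dn b=\{a\in\Mod\mid a\preceq b\}$.

\begin{thm}\label{class}
Let $\Sigma$ be proper. Then $L(\Sigma)$ has UIP if and only if the following holds.
\begin{itemize}
\item[\emph{(C)}] For every transitive $b\in\Mod$, any two members of $\dn b$ are comparable, and each of them is transitive and is symmetric, of L\"ob type or of Grz type.
\end{itemize}
\end{thm}

The proof is in Section~\ref{proofclass}. The criterion can be checked in polynomial time. It recovers UIP for $\mathsf K$, $\mathsf{KD}$, $\mathsf{KT}$, $\mathsf{KB}$, $\mathsf{KTB}$, $\mathsf{S5}$, $\mathsf{GL}$, $\mathsf{Grz}$ and basic tense logic, and its failure for $\mathsf{K4}$, $\mathsf{S4}$ and tense $\mathsf{S4}$. It also shows that tense logic has UIP when both directions are L\"ob, or both are Grz. UIP is lost if only one direction is L\"ob, or if both are placed inside an $\mathsf{S5}$ modality.

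\subsection{Bi-intuitionistic Logic}

Bi-intuitionistic logic $\mathsf{BiInt}$ \cite{Rauszer} adds a connective $A-B$ to intuitionistic logic. In a Kripke model $(W,\le)$ with persistent valuation, $A-B$ holds at $w$ if some $v\le w$ satisfies $A$ but not $B$. The stable tense logic $\mathsf{BiSKt}$ adds a relation $R$ with ${\le}\circ R\circ{\le}\subseteq R$ and two modalities: $\Box A$ holds if $A$ holds at all $R$-successors, and $\blacklozenge A$ holds if $A$ holds at some $R$-predecessor. Both logics are sound for all these models and complete for the finite ones \cite{Rauszer,SanoStell}. By collapsing clusters, we may take $\le$ to be a partial order.

\begin{thm}\label{biint}
$\mathsf{BiInt}$ and $\mathsf{BiSKt}$ have UIP.
\end{thm}
\begin{proof}
We treat $\mathsf{BiSKt}$; for $\mathsf{BiInt}$, omit $f$ and $g$. Let $\Sigma$ have modalities $u,d,f,g$, where $R_d=R_u^{-1}$, both $R_u$ and $R_d$ are Grz, and $R_g=R_f^{-1}$. It is proper and satisfies (C), so $L(\Sigma)$ has UIP. Define a translation $t$ that commutes with $\wedge,\vee,\bot,\top$ by $t(q)=\Box_uq$ and
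\begin{align*}
t(A\to B)&=\Box_u(tA\to tB),& t(A-B)&=\Diamond_d(tA\wedge\neg tB),\\
t(\Box A)&=\Box_u\Box_f\,tA,& t(\blacklozenge A)&=\Diamond_d\Diamond_g\,tA .
\end{align*}
A model on a $\Sigma$-frame gives a $\mathsf{BiSKt}$-model with order $R_u$, relation $R_u\circ R_f\circ R_u$ and valuation $q\mapsto\Box_uq$. In it, $A$ has the truth set of $tA$. Conversely, a finite $\mathsf{BiSKt}$-model is a model on a $\Sigma$-frame, in which $A$ and $tA$ agree. Hence $A\to B\in\mathsf{BiSKt}$ iff $tA\to tB\in L(\Sigma)$.

On finite $\mathsf{BiSKt}$-models, every classical formula is equivalent to a Boolean combination of $\mathsf{BiSKt}$-formulas with no new atoms. If it begins with $\Box_u$ or $\Diamond_d$, it is equivalent to a single such formula. This follows by induction from the equivalences
\[
\Box_u\bigwedge_i(\neg A_i\vee B_i)\equiv\bigwedge_i(A_i\to B_i),\qquad
\Diamond_d\bigvee_i(A_i\wedge\neg B_i)\equiv\bigvee_i(A_i-B_i),
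\]
where $\neg$ is Boolean, together with $\Box_f\chi\equiv\Box\,\Box_u\chi$ and $\Diamond_g\chi\equiv\blacklozenge\Diamond_d\chi$.

Let $E$ be a $\mathsf{BiSKt}$-formula equivalent in this sense to $\Diamond_d\,\exists p\,tA$. Then $A\to E$ holds in all finite models. If $A\to B$ is provable and $B$ is $p$-free, then $\exists p\,tA\to tB\in L(\Sigma)$. Since $B$ is persistent, $E\to B$ holds in all finite models. So $E$ is $\exists pA$. Dually, $\Box_u\forall p\,tA$ gives $\forall pA$.
\end{proof}

\subsection{Substructural Logics}

\begin{thm}\label{contr}
$\mathsf{FL_{ec}}$, $\mathsf{CFL_{ec}}$, and intuitionistic and classical linear logic with exponentials lack UIP. Hence none of them has a regular calculus without loops, and in particular none has a terminating semi-analytic calculus.
\end{thm}
\begin{proof}
Let $B$ be the chain $o<e<r<r^2<\dots<\omega<\tau$ with the following commutative product. Put $r^0=e$ and $r^ir^j=r^{i+j}$, let $o$ be absorbing, and put $xy=\max(x,y)$ in the remaining cases. The product preserves all joins, so it is residuated, and $x\le x^2$. The set $B\setminus\{\omega\}$ is closed under product and residuation.

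We apply the standard reflection construction \cite{GR}. Place a reversed copy $B'=\{x'\mid x\in B\}$ above $B$, and add new bounds $\bot,\top$. For $x,y\in B$ put $x\cdot y'=(x\to y)'$ and $x'\cdot y'=\top$. Let $\bot$ be absorbing, and let $\top\cdot z=\top$ for $z\neq\bot$. The result $B^\circ$ is a $\mathsf{CFL_{ec}}$-algebra with unit $e$, $0=e'$ and $\neg x=x'$. It becomes a model of linear logic if we put $!x=e$ for $x\ge e$ and $!x=\bot$ otherwise. Deleting $\omega$ and $\omega'$ leaves a subalgebra.

Suppose one of the four logics has UIP. It has the master $q\wedge1$ or $!q$ for $\emptyset$. So the constraint $(1\vee(q*x))\to x$ has a best solution $\delta(q)$ satisfying (1). Evaluate $q$ at $r$. The least $x\in B^\circ$ with $e\le x$ and $rx\le x$ is $\omega$. Since $\delta$ is a solution, $\delta(r)\ge\omega$. By (1) with $x=\omega$, we have $\delta(r)\le\omega$. But $\delta(r)$ lies in the subalgebra, a contradiction.
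\end{proof}

The counterexample for linear logic depends on contraction for $!$. Add to the calculus of $\mathsf{FL_e}$, $\mathsf{FL_{ew}}$, $\mathsf{CFL_e}$ or $\mathsf{CFL_{ew}}$ the rules
\[
\frac{\Gamma,A\Ra\Delta}{\Gamma,\Box A\Ra\Delta}\qquad\qquad\frac{\Box\Gamma\Ra A}{\Box\Gamma\Ra\Box A}
\]
and, optionally, weakening for boxed formulas in the antecedent. Cut is admissible in these calculi \cite{Dosen,LOP}. We call their logics the \emph{contraction-free versions of $\mathsf{S4}$}.

\begin{thm}\label{linS4}
The contraction-free versions of $\mathsf{S4}$ have UIP.
\end{thm}

This is proved at the end of the next section.

\section{Proof of the Main Theorem}\label{proofmain}

\subsection{From Interpolants to Fixed Points}

\begin{proof}[Proof of Theorem~\ref{main}$(ii)$]
Let $\bar x$ list the unknowns and put $H=m(\Theta)$. Quantifying them one at a time, define
\[
\delta_x=\exists\bar x\,(H*x)\ \ (x\text{ left}),\qquad\delta_x=\forall\bar x\,(H\to x)\ \ (x\text{ right}).
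\]
Then (1) holds, and the atoms of $\delta$ occur in the parameters.

Let $F$ be built from unknowns and parameters as in a $Z$-system. If left unknowns are positive in $F$ and right ones negative, then $H\Ra F(\bar x)\to F(\delta)$ is valid. If the polarities are reversed, then $H\Ra F(\delta)\to F(\bar x)$ is valid. Both claims follow by simultaneous induction on $F$. Use (1) for unknowns, $H\to1$ for parameters, $H\to H*H$ for $*$ and $\to$, and $H\to\Box_aH$ for $\Box_a$.

Take a constraint $x\to F$. Since $H$ implies it and $H\to H*H$ is provable, $H*x\to F(\delta)$ is in $L$. The formula $F(\delta)$ contains no unknown, so $\delta_x\to F(\delta)\in L$. For a constraint $F\to x$ we get $F(\delta)\to(H\to x)\in L$ in the same way, hence $F(\delta)\to\delta_x\in L$. So $\delta$ is a solution. Substituting any solution for $\bar x$ turns $H$ into a theorem, and then (1) shows that $\delta$ is best.
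\end{proof}

\subsection{The Interpolation System}

Fix a regular calculus, an atom $p$ and a state $S_0$. Let $\mathcal S$ be the finite set of states reachable from $S_0$, including $S_0$. For $S\in\mathcal S$ take a fresh unknown $x_S$, which is left or right according as $S$ is. Put
\[
\ph S=(x_S\Ra)\ \ (S\text{ left}),\qquad\ph S=(\Ra x_S)\ \ (S\text{ right}).
\]
For the empty sequent, let $\ph S$ be empty. If $U^p$ is empty or in $\mathcal S$, put $U^\star=\ph{U^p}\cdot U^0$.

The \emph{trivial assignment} sends $x_S$ to $J(S)$ for left $S$, and to $I(S)$ for right $S$. Under it, $U^\star\cdot C$ is valid iff $U\cdot C$ is, by (F1) and (F2).

For a formula $\alpha$, let $[S,\alpha]$ be $x_S\to\neg\alpha$ if $S$ is left, and $\alpha\to x_S$ if $S$ is right. It expresses the validity of $\ph S\cdot(\alpha\Ra)$.

\begin{lem}\label{constraints}
To every non-idle inference whose conclusion $U$ has $U^p=S\in\mathcal S$, we can attach a constraint on $x_S$ such that:
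\begin{itemize}
\item[\emph{(A)}] the trivial assignment makes the constraint a theorem;
\item[\emph{(B)}] if an assignment makes the constraint a theorem and makes $V^\star$ valid for each premise $V$, then it makes $U^\star$ valid.
\end{itemize}
Its parameters have atoms in $\V(S)\setminus\{p\}$. Its other side contains only unknowns $x_{V^p}$ for premises $V$. These occur under no modality if the inference is local, and only under $\Box_a$ if it is an $a$-instance. Up to equivalence, each $S$ receives finitely many constraints.
\end{lem}
\begin{proof}
For a local inference write $S_i=U_i^p$, $C_i=U_i^0$ and $C=C_1\cdots C_n$. We shall reapply its rule with other contexts. In the single-conclusion setting the new contexts have empty succedents exactly where the old ones do, so this is legitimate.

\smallskip\noindent
\emph{Case 1: a local inference with $p$-free $M$.} Then all $P_{ir}$ are $p$-free and $S=S_1\cdots S_n$. Put $W_i=\ph{S_i}$ if $k_i>0$ or $S_i$ is empty. Otherwise put $W_i=(\top\Ra)$ for left $S_i$, and $W_i=(\Ra\bot)$ for right $S_i$. Let $W=W_1\cdots W_n$. The constraint is
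\[
x_S\to J(W)\ \ (S\text{ left}),\qquad I(W)\to x_S\ \ (S\text{ right}).
\]
Under the trivial assignment, replacing $W_i$ by $S_i$ in a valid sequent preserves validity. Applying this to $W\cdot(\Ra J(W))$ or $W\cdot(I(W)\Ra)$ gives (A). For (B), the sequents $W_i\cdot C_i\cdot P_{ir}$ are valid. The rule gives $W\cdot C\cdot M$, and the constraint gives $\ph S\cdot C\cdot M=U^\star$.

\smallskip\noindent
\emph{Case 2: a local inference in which $M$ contains $p$ and all $C_i$ are left.} Now $S=S_1\cdots S_n\cdot M$. Put
\[
T_{ir}=(S_i\cdot P_{ir})^\star,\qquad\alpha_i=\bigwedge_rI(T_{ir}),\qquad\alpha=\alpha_1*\dots*\alpha_n,
\]
where the empty conjunction is $\top$. The constraint is $[S,\alpha]$. Under the trivial assignment each $S_i\cdot(\alpha_i\Ra)\cdot P_{ir}$ is valid. The rule gives $S\cdot(\alpha\Ra)$, which is (A). For (B), the sequents $T_{ir}\cdot C_i$ are valid. By (F1), so are $C_i\cdot(\Ra\alpha_i)$ and hence $C\cdot(\Ra\alpha)$. A cut with the constraint gives $\ph S\cdot C=U^\star$.

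\smallskip\noindent
\emph{Case 3: a local inference in which $M$ contains $p$ and some $C_e$ is right.} We are in the single-conclusion setting, so $S$, the sequents $S_e\cdot P_{er}$, and the $C_i$ with $i\ne e$ are left. Keep $T_{ir}$ and $\alpha_i$ as in Case 2. Let $\alpha$ be the fusion of the $\alpha_i$ with $i\ne e$, and let $\beta=\bigvee_rJ(T_{er})$, where the empty disjunction is $\bot$. The constraint is
\[
x_S\to(\alpha\to\beta).
\]
For (A), apply the rule with contexts $S_i\cdot(\alpha_i\Ra)$ for $i\ne e$, and $S_e\cdot(\Ra\beta)$. This gives $S\cdot(\alpha\Ra\beta)$. For (B), the sequents $C_i\cdot(\Ra\alpha_i)$ for $i\ne e$ are valid by (F1), and $(\beta\Ra)\cdot C_e$ is valid by (F2). Hence $(\alpha\to\beta\Ra)\cdot C$ is valid, and the constraint gives $U^\star$.

\smallskip
For an $a$-instance with head $(M,P)$, separate the transports whose main sequents contain $p$ from the others. Let $N',Q'$ be the unions of the main sequents and of the outputs in the first group, and $N'',Q''$ those in the second. Both $N''$ and $Q''$ are $p$-free.

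\smallskip\noindent
\emph{Case 4: an $a$-instance with $p$-free $M$.} Here $S=N'$ is left. Put $\gamma=J(Q'^\star)$. The constraint is
\[
x_S\to\Box_a\gamma .
\]
Under the trivial assignment $Q'\cdot(\Ra\gamma)$ is valid, so Lemma~\ref{transport} gives (A). For (B), the premise shows that $Q''\cdot(\gamma\Ra I(P))$ is valid. By Lemma~\ref{transport}, so is $N''\cdot(\Box_a\gamma\Ra\Box_aI(P))$. Now (H) and the constraint give $\ph S\cdot N''\cdot M=U^\star$.

\smallskip\noindent
\emph{Case 5: an $a$-instance in which $M$ contains $p$.} Here $S=N'\cdot M$. Put $\gamma=I((Q'\cdot P)^\star)$. The constraint is $[S,\Box_a\gamma]$. Under the trivial assignment $Q'\cdot(\gamma\Ra I(P))$ is valid. Lemma~\ref{transport} and (H) give $S\cdot(\Box_a\gamma\Ra)$, which is (A). For (B), the premise gives $Q''\cdot(\Ra\gamma)$, hence $N''\cdot(\Ra\Box_a\gamma)$. A cut with the constraint gives $\ph S\cdot N''=U^\star$.

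\smallskip
In a formula $I(T^\star)$, a left unknown is negative and a right unknown is positive. In $J(T^\star)$, a left unknown is positive. So all the constraints have the required polarities. The claims on parameters and modalities can be read off the five cases.

Finally, no constraint depends on the $C_i$, on $N''$ and $Q''$, or on a $p$-free $M$. It depends only on a decomposition of $S$, on finitely many case distinctions, and on rules, transports and heads whose main sequents lie in $S$. This leaves finitely many possibilities. When the calculus works with sets, repeated parts change nothing up to equivalence.
\end{proof}

These constraints form the \emph{interpolation system} of $S_0$.

\begin{lem}\label{sufficient}
If every interpolation system has a best solution, then $L$ has UIP.
\end{lem}
\begin{proof}
Let $\delta$ be the best solution for $S_0$. Its atoms lie in $\V(S_0)\setminus\{p\}$.

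We claim that $\delta$ makes $U^\star$ valid whenever $U$ is derivable and $U^p$ is empty or in $\mathcal S$. If $U^p$ is empty, then $U^\star=U$ is valid. Otherwise use induction on the derivation. If the last inference is not idle, apply (B). If it is idle, reapply its rule with $\ph{U^p}$ in place of $U^p$ in the one context that contains $p$.

Let $\varphi$ contain $p$; otherwise $\varphi$ is its own interpolant. Take $S_0=(\varphi\Ra)$. By (A) the trivial assignment is a solution, so $\varphi\to\delta_{S_0}\in L$. If $\varphi\Ra\psi$ is valid and $\psi$ is $p$-free, then it is derivable, and the claim makes $\delta_{S_0}\Ra\psi$ valid. Thus $\delta_{S_0}$ is $\exists p\varphi$.

Now take $S_0=(\Ra\varphi)$. In the single-conclusion setting the same argument shows that $\delta_{S_0}$ is $\forall p\varphi$. In the multi-conclusion setting it gives $\neg\varphi\to\delta_{S_0}\in L$, and makes $(\psi,\delta_{S_0}\Ra)$ valid whenever $\psi$ is $p$-free and $\psi\Ra\varphi$ is valid. So $\neg\delta_{S_0}$ is $\forall p\varphi$.
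\end{proof}

\subsection{Solving the System}

\begin{proof}[Proof of Theorem~\ref{main}$(i)$]
We build a best solution $\delta$ one strongly connected component of $\mathcal S$ at a time, treating each component $K$ after all others reachable from it. In the constraints on the unknowns of $K$, replace the earlier unknowns by their values. Call the resulting system $\Theta_K$.

If $K$ is not a loop, it is a single state and no unknown remains on the other side of its constraints. The conjunction (for a left state) or disjunction (for a right state) of those sides is a best solution of $\Theta_K$. If $K$ is a loop with alphabet $Z$, then $\Theta_K$ is a $Z$-system by Lemma~\ref{constraints}, and it has a best solution by assumption.

These values together solve the interpolation system. Let $\chi$ be any solution, and assume inductively that $\delta$ is at least as good as $\chi$ on the earlier components. By the polarity conditions, the restriction of $\chi$ to $K$ solves $\Theta_K$. So $\delta$ is at least as good on $K$ too. Now apply Lemma~\ref{sufficient}.
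\end{proof}

\begin{proof}[Proof of Theorem~\ref{linS4}]
Use the cut-free calculus. Its rule for $\Box$ on the right has transports $(\Box A\Ra,\ \Box A\Ra)$ and heads $(\Ra\Box A,\ \Ra A)$. Every edge lowers the number of symbols in a state, with one exception: a $p$-free head leads from $S=(\Box\Gamma\Ra)$ to itself. So the calculus is regular, and each loop is a single such state.

The system $\Theta_K$ of this loop consists, up to equivalence, of $x_S\to\Box x_S$ and a constraint $x_S\to F$ with no unknown in $F$. The formula $\Box F$ solves it. Any solution $\chi$ implies $\Box\chi$ and hence $\Box F$. So $\Box F$ is best, and the preceding proof applies.
\end{proof}

\section{Proof of the Classification}\label{proofclass}

Fix a proper signature $\Sigma$. We work in the multi-conclusion setting, with sets, and take $\to$ and $\bot$ as the primitive propositional connectives.

Consider a rooted tree whose edges are labelled by modalities. A step along an edge labelled $a$ has letter $a$ if it leads away from the root, and letter $\bar a$ otherwise. Put $uR_xv$ if
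\begin{enumerate}
\item $u=v$ and $x$ is reflexive; or
\item there is a step from $u$ to $v$ with letter $\preceq x$; or
\item there are a transitive letter $e\preceq x$ and a nonempty walk from $u$ to $v$ with all letters $\preceq e$.
\end{enumerate}

\begin{lem}\label{trees}
This is a $\Sigma$-frame, provided that every node has an $a$-child for each $a$ declared serial, and that no infinite branch eventually has all its labels below one modality declared L\"ob or Grz.
\end{lem}
\begin{proof}
The conditions of inclusion, converse, seriality, reflexivity and transitivity are immediate. Let $b$ be declared L\"ob or Grz. By (P1), a walk with all letters $\preceq b$ never backtracks. So it does not return to its start, and if it is infinite, it eventually follows a branch. Thus $R_b$ is Noetherian. If $b$ is declared L\"ob, it is not a reflexive letter by (P1), so $R_b$ is irreflexive.
\end{proof}

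\subsection{A Calculus with Analytic Cut}

Assume (C) in this subsection and the next. Let $\cl(A)$ be the least set that contains $A$, is closed under subformulas, and contains $\Box_eB$ whenever it contains $\Box_bB$ and $e\in\dn b$. It is finite. For $a$ of Grz type, we use a connective $\circ_aA$ that abbreviates $\Box_a(A\to\Box_aA)$. It occurs only as the outermost connective of antecedent formulas, and we put $\cl(\circ_aA)=\cl(\Box_aA)$. The closure of a sequent is the union of the closures of its formulas.

The local rules are weakening, the axioms $U\cdot(A\Ra A)$ and $U\cdot(\bot\Ra)$, and the following rules, whose premises keep the whole conclusion:
\begin{itemize}
\item cut on a formula in the closure of the conclusion;
\item the two classical rules for $\to$;
\item given $\Box_bA$ in the antecedent, add $\Box_eA$ there for $e\in\dn b$, or add $A$ there if $b$ is reflexive;
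\item given $\circ_aA$ in the antecedent, add $A$ to the succedent in one premise, and $\Box_aA$ to the antecedent in the other.
\end{itemize}
The $a$-transports are as follows, where those in the last column require $b$ to be transitive:
\[
\begin{array}{lll}
\text{forward, for }a\preceq b:&(\Box_bB\Ra,\ B\Ra)&(\Box_bB\Ra,\ \Box_bB\Ra),\quad(\circ_bB\Ra,\ \circ_bB\Ra)\\[2pt]
\text{backward, for }\bar a\preceq b:&(\Ra B,\ \Ra\Box_bB)&(\Ra\Box_bB,\ \Ra\Box_bB).
\end{array}
\]
The $a$-heads are the pairs $(\Ra\Box_aA,\ D\Ra A)$. Here $D$ is $\Box_aA$ if $a$ has L\"ob type, $\circ_aA$ if $a$ has Grz type, and is absent otherwise. If $a$ is declared serial, the pair of empty sequents is also a head.

Conditions (T) and (H) hold in all $\Sigma$-frames. For the heads with $D$ they are the usual L\"ob and Grzegorczyk axioms. Following Takano \cite{Takano}, we permit an $a$-instance only if every backward output lies in the closure of the forward outputs and the head output.

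\begin{lem}\label{complete}
Every valid sequent without $\circ$ is derivable.
\end{lem}
\begin{proof}
Call an underivable sequent $U$ \emph{saturated} if each formula of $\cl(U)$ occurs in it. It then occurs on exactly one side. By the cut rule, every underivable sequent extends to a saturated one with the same closure.

Given an underivable sequent, we build a tree of saturated sequents whose root extends it. A node $U$ gets an $a$-child for every $\Box_aA$ in its succedent, unless $a$ is reflexive and $A$ is already in the succedent. It also gets an $a$-child for the empty head, if $a$ is declared serial. To form the child, take the $a$-instance with that head, all forward transports that apply to $U$, and all backward transports that apply to $U$ and are permitted. Its premise is underivable, since $U$ follows from its conclusion by weakening. The child $V$ is a saturated extension of this premise with the same closure. So $\cl(V)$ is the closure of the forward and head outputs, and $\cl(V)\subseteq\cl(U)$.

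\emph{Claim.} Suppose a step from $u$ to $v$ has letter $\preceq b$ and $\Box_bB$ is in the antecedent of $u$. Then $B$ is in the antecedent of $v$, and so is $\Box_bB$ if $b$ is transitive.

For a step away from the root, this is ensured by the forward transports. Otherwise $u$ is an $a$-child of $v$ with $\bar a\preceq b$, and $\Box_bB\in\cl(u)\subseteq\cl(v)$. Suppose that $B$ is in the succedent of $v$, or that $b$ is transitive and $\Box_bB$ is. Then a permitted backward transport puts $\Box_bB$ into the succedent of $u$, making $u$ an axiom. This proves the claim.

Next we check the branch condition of Lemma~\ref{trees}. Suppose an infinite branch eventually has all labels below a modality declared L\"ob or Grz. By (P1), (P2) and (C), these labels form a chain, have L\"ob or Grz type, and are not declared serial. Let $a$ be greatest among the labels that occur infinitely often. From some node on all labels are $\preceq a$, so antecedent formulas $\Box_aB$ and $\circ_aB$ persist. The closure of the root is finite, so after that node the same $\Box_aA$ creates an $a$-edge of the branch twice.

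At the second such node, $\Box_aA$ is in the succedent and $D$ is in the antecedent. For L\"ob type this is an axiom. For Grz type, $A$ is in the antecedent, since otherwise no child would have been created. Then both premises of the rule for $\circ_aA$ are axioms. Either way the node is derivable, a contradiction.

So the tree yields a $\Sigma$-frame. Make an atom true at a node when it is in the antecedent. By induction on formulas without $\circ$, antecedent formulas are true and succedent formulas are false. The cases of $\bot$, $\to$ and a box in the succedent follow from saturation and the construction.

Let $\Box_bB$ be in the antecedent of $u$ and let $uR_bv$. Under clause 1, the rule for reflexive $b$ puts $B$ in the antecedent of $v$. Under clause 2, the Claim does so. Under clause 3 we may assume $e\in\Mod$ by (P3). Then $\Box_eB$ is in the antecedent of $u$, and we apply the Claim along the walk. Hence the root refutes the given sequent.
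\end{proof}

\begin{lem}\label{loops}
The calculus is regular. The alphabet of each loop is empty or contained in $\dn b$ for a transitive $b\in\Mod$.
\end{lem}
\begin{proof}
A formula in $\cl(A)$ can contain $p$ only if $A$ does. So along every edge the closure of the state does not grow. Along a labelled edge, the closure of the target is the closure of the forward and head outputs that contain $p$. A state reachable from $S$ therefore consists of formulas in $\cl(S)$ and formulas $\circ_aA$ with $\Box_aA\in\cl(S)$. This gives regularity.

All states of a loop have the same closure $\Phi$. If the loop has a labelled edge, then $\Phi$ contains a boxed formula. Choose $\Box_bB\in\Phi$ of maximal modal depth and, for this $B$, with $b$ maximal under $\preceq$.

Take any edge of the loop, labelled $a$ say. Then $\Box_bB\in\cl(F)$ for a forward or head output $F$ containing $p$. This $F$ cannot have been obtained by removing a box, since the formula it came from would be in $\Phi$ and deeper than $\Box_bB$. So $F$ is $\Box_eB'$ or $\circ_eB'$, where $e$ is transitive, $a\preceq e$ and $\Box_eB'\in\Phi$. Maximality of the depth gives $B'=B$ and $b\preceq e$. Maximality of $b$ then gives $b\approx e$. Hence $b$ is transitive and $a\preceq b$.
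\end{proof}

\subsection{Fixed Points over a Chain}

Let $Z$ be empty or contained in $\dn b_0$ for a transitive $b_0\in\Mod$. Call a formula \emph{positive} if it is built from atoms, $\bot$ and $\top$ by $\wedge$, $\vee$, and $\Box_a,\Diamond_a$ for $a\in Z$. We identify formulas with their truth sets. For one modality the next lemma belongs to a well-known line of results; see \cite{Mardaev}. The work lies in combining several modalities.

\begin{lem}\label{chain}
Let $x_i\subseteq\theta_i$ be finitely many inclusions with positive $\theta_i$. There are positive formulas in the remaining atoms that define the greatest solution in every model on a $\Sigma$-frame.
\end{lem}
\begin{proof}
We use the usual elimination of greatest fixed points. One solves some of the inclusions with the other unknowns as parameters, substitutes the result, and solves the rest. We argue by induction on $|Z|$. If $Z$ is empty, the greatest solution of $x\subseteq\theta(x)$ is $\theta(\top)$.

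Otherwise let $b$ be a greatest member of $Z$. Replace each outermost subformula that begins with $\Box_b$ or $\Diamond_b$ by a new unknown, and require that unknown to be included in the subformula. Solve the old inclusions by the induction hypothesis and substitute. It remains to solve single inclusions $y\subseteq\Box_b\zeta(y)$ and $y\subseteq\Diamond_b\zeta(y)$ with $\zeta$ positive.

The set $R_b(w)$ of successors of $w$ is closed under $R_a$ for all $a\in Z$. So on $R_b(w)$, the truth of $\zeta(Y)$ depends only on $Y\cap R_b(w)$.

\emph{The inclusion $y\subseteq\Box_b\zeta(y)$.} Every solution is contained in $D=\Box_b\zeta(\top)$. If $w\in D$, then $R_b(w)\subseteq D$, so $\zeta(D)$ and $\zeta(\top)$ agree on $R_b(w)$. Hence $D$ is the greatest solution.

\emph{The inclusion $y\subseteq\Diamond_b\zeta(y)$ for symmetric $b$.} The same argument works with $D=\Diamond_b\zeta(\top)$.

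\emph{The inclusion $y\subseteq\Diamond_b\zeta(y)$ for $b$ of L\"ob type.} The set $D=\Diamond_b\zeta(\bot)$ is a solution. Let $Y$ be any solution. Each point of $Y$ equals or sees some $w\in Y$ with $Y\cap R_b(w)=\emptyset$. Such a $w$ is in $D$, so $Y\subseteq D$.

\emph{The inclusion $y\subseteq\Diamond_b\zeta(y)$ for $b$ of Grz type.} For a positive $\xi$, put $\xi^\sharp=\{w\mid w\in\xi(\{w\})\}$. We first show that the greatest solution $Y$ equals $\Diamond_b\zeta^\sharp$. This set contains $\zeta^\sharp$ by reflexivity, so it is a solution by monotonicity. Conversely, each point of $Y=\Diamond_b\zeta(Y)$ sees a point $w\in Y$ with $Y\cap R_b(w)=\{w\}$. Some successor of $w$ lies in $\zeta(Y)$, and hence in $Y$. This successor must be $w$, so $w\in\zeta^\sharp$.

By (P1) and (C), each $a\in Z$ is reflexive or irreflexive. Let $\Box_a^{\ne}$ be the box of $R_a$ with the diagonal removed. At every $R_b$-successor of $w$ other than $w$, the formulas $\xi(\{w\})$ and $\xi(\bot)$ agree. Therefore $y^\sharp=\top$, other atoms are unchanged, $\sharp$ commutes with $\wedge$ and $\vee$, and
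\[
\begin{array}{lll}
a\text{ irreflexive:}&(\Box_a\xi)^\sharp=\Box_a\xi(\bot),&(\Diamond_a\xi)^\sharp=\Diamond_a\xi(\bot);\\[2pt]
a\text{ reflexive:}&(\Box_a\xi)^\sharp=\xi^\sharp\wedge\Box_a^{\ne}\xi(\bot),&(\Diamond_a\xi)^\sharp=\xi^\sharp\vee\Diamond_a\xi(\bot).
\end{array}
\]
The last equation uses $\xi(\bot)\subseteq\xi^\sharp$. List the reflexive members of $Z$ as $a_1\preceq\dots\preceq a_k=b$. Then $\zeta^\sharp$ is a finite union of sets of the form $T_k$, where
\[
T_i=\alpha_0\wedge\Box^{\ne}_{a_1}\beta_1\wedge\dots\wedge\Box^{\ne}_{a_i}\beta_i
\]
and $\alpha_0$ and the $\beta_j$ are positive formulas without $y$. Define $\alpha_i=\alpha_{i-1}\wedge\Box_{a_i}(\alpha_{i-1}\vee\beta_i)$. We claim that $T_i\subseteq\alpha_i\subseteq\Diamond_{a_i}T_i$, where $R_{a_0}$ is the identity.

The first inclusion is immediate by induction. For the second, let $w\in\alpha_i$. Choose an $R_{a_i}$-maximal point $v$ of $\alpha_{i-1}\cap R_{a_i}(w)$. Its other $R_{a_i}$-successors fail $\alpha_{i-1}$, so they satisfy $\beta_i$. By induction, $v$ has an $R_{a_{i-1}}$-successor $v'\in T_{i-1}\subseteq\alpha_{i-1}$. Maximality gives $v'=v$, so $v\in T_i$.

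Thus $\Diamond_bT_k=\Diamond_b\alpha_k$, and $Y$ is defined by a disjunction of such formulas.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}: sufficiency]
Given a $Z$-system, replace each right unknown by the negation of a left one. Push negations inwards, and treat parameters and negated parameters as atoms. Lemma~\ref{chain} gives formulas that define the greatest solution in every model on a $\Sigma$-frame, so they yield a best solution in $L(\Sigma)$. Now apply Lemmas~\ref{complete} and~\ref{loops} and Theorem~\ref{main}$(i)$.
\end{proof}

\subsection{Failure of Uniform Interpolation}

\begin{proof}[Proof of Theorem~\ref{class}: necessity]
Suppose that $L(\Sigma)$ has UIP and that (C) fails at $b$. The formula $q\wedge\Box_bq$ is a master for $\dn b$. By (1), the best solution of a $\dn b$-system defines its best solution by sets in every model on a $\Sigma$-frame. We give a system for which no formula does this.

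Replace each seriality condition by reflexivity. The new frames are among the old ones. By (P2), condition (P1) is preserved, and so are the types of all Noetherian letters. So we may assume that no modality is declared serial.

\smallskip\noindent
\emph{Case 1: $\dn b$ contains incomparable modalities $c,d$, or a non-transitive modality $c$.} In the second situation put $d=c$. Take the path $0,1,\dots,4k$ with edges labelled $c,d,c,d,\dots$, and the frame it yields by Lemma~\ref{trees}. Let $q_j$ hold at the points congruent to $j$ modulo $4$, and let $r$ hold at the last point only.

The relation $R_c$ joins no points at distance two or more. Otherwise there is a transitive $e\preceq c$ with $c,d\preceq e$ or $\bar c,\bar d\preceq e$. In the latter case $\bar c\preceq c$, so $c\approx\bar c$. In both cases $c\approx e$ and $d\preceq c$, contrary to the choice of $c$ and $d$. The same holds for $R_d$. Put
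\[
\sigma(x)=\Diamond_c(q_1\wedge\Diamond_d(q_2\wedge\Diamond_c(q_3\wedge\Diamond_d(q_0\wedge x)))).
\]
Then $\sigma(x)$ holds at $4j$ iff $j<k$ and $x$ holds at $4j+4$. So the least solution of $(r\vee\sigma(\sigma(x)))\to x$ contains $0$ iff $k$ is even.

Whether two points are related by a given $R_a$ depends only on their order, their residues modulo $4$, whether they are adjacent, and whether they are endpoints. So the truth of a modal formula at $0$ is a first-order property of the word $(q_0q_1q_2q_3)^kq_0$. Such a property is eventually constant in $k$ \cite{MP}, a contradiction.

\smallskip\noindent
\emph{Case 2: $\dn b$ contains a transitive $c$ that is not symmetric and has neither L\"ob nor Grz type.} On a well-order $W$, let $R_x$ be the union of the following relations: $<$ if $c\preceq x$; $>$ if $\bar c\preceq x$; and the identity if $x$ is reflexive or lies above both $c$ and $\bar c$. By (P1) this is a $\Sigma$-frame, provided that $W$ is finite when $c$ is Noetherian. Since $c$ is not symmetric, $R_c$ is $<$ or $\le$. Let $W_1$ have $2n$ points, with $q$ true at every second one.

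If $c$ is not Noetherian, let $W_2$ have order type $\omega+2n$, with $q$ true at every second point of each summand. Consider the constraint $x\to\Diamond_c(q\wedge\Diamond_c(\neg q\wedge x))$.

If $c$ is Noetherian, it is neither reflexive nor irreflexive, and $R_c$ is $<$ on $W_1$. Obtain $W_2$ from $W_1$ by adding, for a middle point $z$, the pair $(z,z)$ to every $R_x$ with $c\preceq x$ or $\bar c\preceq x$. No such $x$ is declared L\"ob, so this is again a $\Sigma$-frame. Consider the constraint $x\to\Diamond_cx$.

In both situations the greatest solution is empty in $W_1$ and contains the first point of $W_2$. Yet for large $n$, a given formula cannot distinguish the two first points. To see this, let the \emph{$k$-type} of a point record the value of $q$ and the numbers of points below and above it, each cut off at $k$. When $n$ is large, the $(k+2)$-type of a point determines the set of $k$-types strictly above it. Indeed, if fewer than $k+2$ points lie above it, these points are determined. Otherwise the last $k+2$ points lie above it and realize every $k$-type with at least $k$ points below, and the remaining types are determined by its distance from the start. The same holds for the $k$-types strictly below it.

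The extra pair $(z,z)$ makes no difference, since the $k$-type of $z$ occurs on both sides of $z$. By induction, a formula of modal depth $j$ depends only on the $2j$-type. The two first points have the same $2j$-type, a contradiction.
\end{proof}

\section{Conclusion and Future Work}

Analytic cut and generic modal rules can both be admitted into the proof-theoretic argument for uniform interpolation. What matters is whether the loops of the calculus can be closed by formulas. Termination is the case in which there are no loops. When the loops have masters, the definability of fixed points is exactly what UIP requires.

Some limits remain. Theorem~\ref{main} gives no converse for loops without masters, and Theorem~\ref{linS4} shows that such loops can sometimes be solved directly. In the single-conclusion setting our transports do not cover a primitive diamond. Theorem~\ref{class} does not cover the Euclidean axiom on its own, or general inclusions between compositions of relations. Finally, our method does not track the polarity of the atoms in parameters, and we leave open whether bi-intuitionistic logic has uniform Lyndon interpolation.

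\end{document}
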